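\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent{\it Proof}.\quad}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Tan}{\mathrm T}
\newcommand{\Leg}{\mathcal F\!L}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\val}{\operatorname{val}}

\title{\sf Singular lagrangians of variable rank:\\
first-class functions and projectability\\ along the Legendre map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For an almost regular lagrangian, a hamiltonian vector field is the
projection of a vector field in velocity space iff its generator is
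first-class. This theorem is extended to smooth lagrangians whose hessian
changes rank. With constraints defined by the minors of the hessian, it
holds for all lagrangians of finite type, a class that contains both the
almost regular ones and the generic ones. With constraints defined by
differential ideals, it holds whenever the null directions of the hessian
extend smoothly, in particular for every lagrangian that is regular on a
dense set. An explicit example shows that the statement with no hypothesis
on the lagrangian is false. The main tool is a division theorem for smooth
functions that needs neither analyticity nor a \L ojasiewicz inequality.

\medskip\noindent
{\it MSC\,2020: 70H45, 70G45, 58K20, 26E10}
\end{abstract}

\section{Introduction}

A lagrangian $L$ on $\Tan Q$ determines the Legendre map
$\Leg\colon\Tan Q\to\Tan^*Q$. To carry a canonical transformation, a
symmetry or a gauge generator from phase space to velocity space, one needs
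to know whether a hamiltonian vector field $Z_g$ is the projection of some
vector field through $\Leg$. Gr\`acia and Pons \cite[Theorem~1]{GP}
answered this question for almost regular lagrangians: the projection
exists iff $g$ is first-class with respect to the primary constraint
submanifold. They also constructed a distinguished vector field $\Delta_g$
that projects to $Z_g$.

Almost regularity \cite{GN} forces the hessian of $L$ to have constant rank,
and it remains the usual assumption ---see for instance \cite{LISS}.
It is a severe one, since the hessian of a generic lagrangian, if it
degenerates at all, changes rank. The dynamics near generic singularities of
$\Leg$ was studied by Pugliese and Vinogradov \cite{PV}. Fukuda and Janeczko
\cite{FJ} studied the Poisson algebra of functions with a smooth
hamiltonian vector field on the source of a singular map into a symplectic
space, and computed it for some corank one singularities.

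Singularity theory and algebraic geometry know the question as that of
liftable vector fields. In the analytic and algebraic categories, lifting
through a finite map is governed by tangency to the discriminant
\cite{Arn,Sei,SS}, and K\"allstr\"om \cite{Kal} has described the liftable
fields of generically algebraic morphisms by valuations along the critical
locus. Generators for analytic germs of corank one are constructed in
\cite{NORW}, and smooth lifting theorems for orbit maps are proved in
\cite{Sch}. These results do not cover smooth lagrangians. A finite smooth
germ need not be equivalent to an analytic one, and the ideal generated by
its jacobian need not be closed, so that formal lifts at all points do not
give a smooth lift.

The purpose of this paper is to remove the constant rank hypothesis.
We call $g$ first-class if, whenever the pull-back of a function $\phi$
is a combination of the $j\times j$ minors of the hessian, so is the
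pull-back of $\{\phi,g\}$. For an almost regular lagrangian this is Dirac's
notion. Our main result, theorem~\ref{main}, says that {\it for a smooth
lagrangian of finite type, $Z_g$ is a projection iff $g$ is first-class}.
Finite type is a condition on the dimension of the formal fibres of $\Leg$.
It allows primary constraints and changes of rank of any corank at the same
time, and it fails only on a set of germs of infinite codimension. The
theorem also shows that $\Delta_g$ extends smoothly across the points where
the rank drops, and that finitely many Poisson brackets decide the question
there.

One would like to have no hypothesis at all. By admitting more constraints
we can drop all finiteness assumptions, keeping only the smooth extension of
the null directions of the hessian (theorem~\ref{diff}). This last
assumption cannot be dropped: theorem~\ref{nogo} gives a function that is
first-class with respect to every ideal compatible with the minors of the
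hessian, and whose hamiltonian vector field is not the projection of any
continuous vector field.

The plan is the following. Section~2 defines the constraints. Section~3
contains the division theorem, and section~4 deduces from it a lifting
theorem for arbitrary finite smooth maps. The main theorem is proved in
section~5. Section~6 deals with lagrangians that are not of finite type.
Examples and counterexamples are given in section~7, and conclusions in
section~8.

\section{First-class functions when the rank varies}

Smooth means $C^\infty$, and $\E_x$ is the ring of smooth germs at a point
$x$. A germ is {\it flat} if its Taylor series vanishes. A {\it lift} of a
vector field $Z$ through a map $f$ is a smooth vector field $X$ with
$\Tan f\circ X=Z\circ f$; thus $Z$ is a projection iff it has a lift. Local
lifts can be glued with a partition of unity on the source, so the problem
is local.

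The lagrangian $L$ is a smooth function on $\Tan Q$, or on an open subset of
it, and $n=\dim Q$. We use natural coordinates $(q,v)$ and $(q,p)$, and write
\[
\Leg(q,v)=\Bigl(q,\frac{\partial L}{\partial v}\Bigr),\qquad
W=\frac{\partial^2L}{\partial v\,\partial v},\qquad Z_g=\{-,g\}.
\]

\subsubsection*{The constraints}

For $u\in\Tan Q$, let $\W^j_u\subset\E_u$ be the ideal generated by the
$j\times j$ minors of $W$, with $\W^0_u=(1)$ and $\W^{n+1}_u=0$. It is also
the ideal of minors of size $n+j$ of the jacobian matrix of $\Leg$, so it
does not depend on the coordinates.

We say that $g$ is {\it first-class with respect to an ideal}
$\mathfrak b\subset\E_u$ if
\begin{equation}\label{fc}
\Leg^*\phi\in\mathfrak b\quad\Longrightarrow\quad
\Leg^*\{\phi,g\}\in\mathfrak b
\qquad\text{for all }\phi\in\E_{\Leg(u)} .
\end{equation}
We say that $g$ is {\it first-class} if (\ref{fc}) holds for all the ideals
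$\W^j_u$, at all points~$u$.

Suppose that $W$ has constant rank near $u$. Then $\Leg$ maps a small
neighbourhood of $u$ onto a submanifold, the {\it local image}, and each
$\W^j_u$ is $(1)$ or $0$. Condition (\ref{fc}) for $\mathfrak b=0$ says that
$Z_g$ is tangent to the local image. So for an almost regular lagrangian our
definition is the usual one.

An ideal of $\E_u$ will be called {\it admissible} if it is preserved by
every germ of vector field that preserves all the $\W^j_u$. Examples are the
$\W^j_u$, their products, and the {\it differential ideals}, that is, the
ideals closed under all partial derivatives.

\begin{prop}\label{nec}
A lift through a smooth map $f$ preserves the ideal of minors of any given
size of the jacobian matrix of $f$. In particular, for any lagrangian, if
$Z_g$ is a projection then $g$ is first-class with respect to every
admissible ideal.
\end{prop}

\begin{proof}
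Differentiation of $f'X=Z\circ f$ gives
$X\cdot f'=(Z'\circ f)f'-f'X'$, where primes denote jacobian matrices.
In the derivative of a minor, the first term replaces a row by a combination
of rows of $f'$, and the second one does the same with a column. The result
is a combination of minors of the same size. The second assertion follows
from $\Leg^*\{\phi,g\}=X\cdot\Leg^*\phi$.
\end{proof}

\subsubsection*{Smooth null directions}

We say that $L$ has {\it smooth null directions} if near each point there is
a smooth subbundle $\mathcal N$ of the vertical bundle that coincides with
$\Ker\Tan(\Leg)$ on a dense set. A lagrangian that is regular on a dense set
has this property, with $\mathcal N=0$.

Let $n-r$ be the rank of $\mathcal N$. By continuity
$\mathcal N\subset\Ker\Tan(\Leg)$. Hence $W$ has rank at most $r$, with
equality on a dense open set. Order the velocities as $(v^a,v^\mu)$,
$a\le r<\mu$, so that $\mathcal N$ has a frame $\Gamma_\mu$ with
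$\Gamma_\mu\cdot v^\nu=\delta^\nu_\mu$. The brackets
$[\Gamma_\mu,\Gamma_\nu]$ lie in $\Ker\Tan(\Leg)$ and annihilate the
$v^\rho$, so they vanish on a dense set, hence everywhere. There are
therefore local coordinates $(x,t)$, with $x\in\R^{n+r}$, in which
\begin{equation}\label{red}
t^\mu=v^\mu,\qquad \Gamma_\mu=\partial/\partial t^\mu,\qquad \Leg(x,t)=f(x).
\end{equation}
The map $f$ is an immersion exactly where $W$ has rank $r$, and its maximal
minors generate $\W^r$. A lift $D$ of $Z_g$ through $f$ is unique, and gives
a lift through $\Leg$ that annihilates the $v^\mu$. Any other lift differs
from it by a combination of the $\Gamma_\mu$, since this is so on a dense set.

\section{A division theorem}

Consider $a=x_1^2+e^{-1/x_2^2}$ and $b=e^{-1/x_2^2}$. At every point of
$\R^2$ the Taylor series of $a$ divides that of $b$, but $b/a$ is not
continuous. The obstruction lies at the complex zeros of $a$, which are
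extremely close to the real plane. To detect it we need more points.

\subsubsection*{Generalised points}

Let $U\subset\R^d$ be open. A {\it generalised point} of $U$ is a
homomorphism of $\R$-algebras $\eps\colon C^\infty(U)\to\K$, where $\K$ is a
field. As is customary in differential algebra, we associate with it the
Taylor map
\[
T_\eps h=\sum_\alpha \eps(\partial^\alpha h)\,\frac{z^\alpha}{\alpha!}
\in\K[[z_1,\dots,z_d]] .
\]
It is a ring homomorphism that turns $\partial/\partial x_i$ into
$\partial/\partial z_i$. If $\partial^\alpha h$ vanishes nowhere, it is
invertible in $C^\infty(U)$, so $T_\eps h$ is nonzero and has order at most
$|\alpha|$. Evaluation at $x\in U$ gives the ordinary Taylor series $T_xh$.

\begin{teor}\label{div}
Let $a,b\in C^\infty(U)$, and suppose that $a$ is flat at no point. Then
$b\in a\,C^\infty(U)$ iff $T_\eps a$ divides $T_\eps b$ for every generalised
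point $\eps$.
\end{teor}

\begin{proof}
Only sufficiency needs proof. The set $\{a\ne0\}$ is dense, so the quotient
is unique and the problem is local. The hypothesis is preserved by
restriction to an open subset, by linear changes of coordinates, and by
multiplication of $a$ by a unit. Work near a zero of $a$, of order $m$. By
Malgrange's preparation theorem \cite[ch.~V]{Mal} we may assume that $U$ is a
box, that $a$ is a monic polynomial of degree $m$ in $x_1$, and that
$\partial_i^ma$ vanishes nowhere for $i=1,\dots,d$.

\smallskip
{\it Step 1. For every compact $C\subset U$ and every $0<\eta<1$, the
function $|a|^\eta\,|b/a|$ is bounded on $C\cap\{a\neq0\}$.}

Otherwise there are points $y_k\in C$ with $\rho_k=|a(y_k)|>0$ and
$|b(y_k)|\ge k\rho_k^{1-\eta}$. Then $\rho_k\to0$, and we may assume
$\rho_k\le1/2$. We use Robinson's valued field \cite{Rob}. Fix a
nonprincipal ultrafilter, and for a complex sequence $c=(c_k)$ put
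\[
\val c=\lim\frac{\log|c_k|}{\log\rho_k}\in[-\infty,+\infty],
\]
the limit being taken along the ultrafilter. The sequences with
$\val>-\infty$, modulo those with $\val=+\infty$, form a field $\K$ with
valuation $\val$. It is complete: if $\val c^{(j)}>j$, choose representatives
with $|c^{(j)}_k|\le\rho_k^j$ for all $k$, and sum them termwise. Bounded
sequences lie in the valuation ring $O$. For $h\in C^\infty(U)$ set
\[
h^\natural(t)=\sum_j\bigl(\partial_1^jh(y_k)\bigr)_k\,\frac{t^j}{j!}\in O[[t]].
\]

If $\tau\in\K$ and $\val\tau>0$, these series converge at $\tau$, and
$\eps(h)=h^\natural(\tau)$ is a generalised point. The restriction of
$T_\eps h$ to the first axis is the Taylor series of $h^\natural$ at $\tau$.
By hypothesis, then, $b^\natural$ vanishes at $\tau$ at least to the order of
$a^\natural$.

The polynomials $t\mapsto a(y_k+te_1)$ are monic with bounded roots. Hence
$a^\natural=\prod_{j=1}^m(t-\tau_j)$, with $\val\tau_j\ge0$ and
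$\sum_j\val\tau_j=\val a^\natural(0)=1$. If $G=\sum G_lt^l\in O[[t]]$ vanishes
at $\tau$, with $\val\tau>0$, then
$G/(t-\tau)=\sum_j t^j\sum_{l>j}G_l\tau^{l-j-1}$ is again in $O[[t]]$.
Repeating this division we obtain
\[
b^\natural\in\prod_{\val\tau_j>0}(t-\tau_j)\cdot O[[t]] .
\]
So $\val b^\natural(0)\ge1$, whereas the choice of the $y_k$ gives
$\val b^\natural(0)\le1-\eta$. This proves step~1.

\smallskip
{\it Step 2. The quotient is smooth.}

On $\{a\ne0\}$ we have $\partial^\alpha(b/a)=b_\alpha/a^{|\alpha|+1}$, where
$b_\alpha$ is a universal polynomial in the derivatives of $a$ and $b$.
Therefore
\begin{equation}\label{balpha}
T_\eps b_\alpha=(T_\eps a)^{|\alpha|+1}\,\partial^\alpha(T_\eps b/T_\eps a).
\end{equation}
For $x\in U$, let $u_\alpha(x)$ be the constant term of
$\partial^\alpha(T_xb/T_xa)$. On a line parallel to a coordinate axis, the
zeros of $a$ have finite order. By (\ref{balpha}), the restriction of
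$b_\alpha/a^{|\alpha|+1}$ to this line extends smoothly, and its Taylor series
at $x$ is the restriction of $\partial^\alpha(T_xb/T_xa)$. Thus $u_\alpha$ is
smooth along these lines, and $\partial_iu_\alpha=u_{\alpha+e_i}$ everywhere.

By (\ref{balpha}), step~1 applies to the pair $(a^{|\alpha|+1},b_\alpha)$. So
on a compact box $|u_\alpha|\le c_\alpha|a|^{-1/(2m)}$. On a segment of the
box parallel to the first axis, with complex roots $\theta_j$ of $a$,
\[
|a|^{-1/(2m)}\le\frac1m\sum_j|x_1-\theta_j|^{-1/2}.
\]
Hence $u_\alpha$ and $\partial_1u_\alpha$ have uniformly bounded integrals of
their absolute values over these segments, and so $u_\alpha$ is bounded on
the box. All the iterated partial derivatives of $u_0$ thus exist and are
locally bounded. It follows that $u_0$ is smooth, and $b=au_0$.
\end{proof}

\section{Vector fields and finite maps}

\subsubsection*{Finite germs}

A smooth map $f\colon M\to N$ is {\it finite} at $x$ if
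$\E_x/(f^*\mathfrak m_{f(x)})\E_x$ has finite dimension, where
$\mathfrak m_{f(x)}$ is the maximal ideal. Let $d=\dim M$, and let
$\mathcal J_x\subset\E_x$ be the ideal of $d\times d$ minors of the jacobian
matrix. We need the following standard consequences of the preparation
theorem.

\begin{lem}\label{fin}
Let $f$ be finite at $x$. Then:
\begin{enumerate}
\item[(a)] every element of $\E_x$ satisfies a monic equation with
coefficients in $f^*\E_{f(x)}$;
\item[(b)] some $d\times d$ minor $J$ is not flat at $x$;
\item[(c)] there is $\delta\in\E_{f(x)}$ such that $f^*\delta\in\mathcal J_x$
and $f^*\delta$ is not flat at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Take coordinates centred at $x$ and $f(x)$. The Taylor series of the
components of $f$ generate an ideal of finite codimension in $\R[[x]]$. So
$d$ generic linear combinations $y_1,\dots,y_d$ of the components form a
system of parameters, and $\R[[x]]$ is a finite free module over $\R[[y]]$.
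Choose germs $e_i$ whose Taylor series form a basis. By Malgrange's theorem
\cite[ch.~V]{Mal} they generate $\E_x$ as a module over the smooth functions
of $y$. This gives (a).

The extension of fraction fields is finite and separable, so
$\det(\partial y/\partial x)$ is not flat. It is a linear combination of
minors of $f'$, whence (b).

Write $Je_i=\sum_jm_{ij}(y)e_j$, and let $\delta=\det(m_{ij})$, regarded as a
function on $N$. Then $(f^*\delta)e_i\in(J)$ for all $i$, so
$f^*\delta\in(J)$. The Taylor series of $f^*\delta$ is the determinant over
$\R[[y]]$ of multiplication by $T_xJ\neq0$ in the domain $\R[[x]]$, so it is
not zero.
\end{proof}

\subsubsection*{The poles of a lift}

Let $U\subset\R^d$ be open, and $f\colon U\to N$ a smooth map such that each
coordinate $x_i$ satisfies a monic equation with coefficients in
$f^*C^\infty(N)$. Let $J\in C^\infty(U)$ have a derivative of some order that
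vanishes nowhere. Let $D$ be a vector field on $\{J\ne0\}$ such that $JD$ and
all the functions $D\cdot f^*\phi$ extend smoothly to $U$. For a generalised
point $\eps$ put
\[
D_\eps=\frac1{T_\eps J}\sum_iT_\eps(JD\cdot x_i)\frac{\partial}{\partial z_i},
\]
a derivation of the fraction field of $\K[[z]]$. If $D\cdot h$ extends
smoothly, then $J\,(D\cdot h)=(JD)\cdot h$ on $U$, and so
$T_\eps(D\cdot h)=D_\eps T_\eps h$.

The next lemma uses the classical valuation argument of \cite{Sei,SS,Kal}.
Theorem~\ref{div} is what makes it available for smooth maps.

\begin{lem}\label{pole}
If $D$ does not extend smoothly to $U$, there are a generalised point $\eps$
and an irreducible $s\in\K[[z]]$ whose order function
$\nu=\operatorname{ord}_s$ has these properties:
\begin{enumerate}
\item[(i)] $\nu(D_\eps z_i)<0$ for some $i$;
\item[(ii)] if $y\ne0$ is in the fraction field and $\nu(y)\ne0$, then
$D_\eps y\neq0$ and $\nu(D_\eps y)\le\nu(y)-2$.
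\end{enumerate}
\end{lem}

\begin{proof}
By theorem~\ref{div}, some $D_\eps z_i$ is not a power series. Since $\K[[z]]$
is factorial, (i) holds for some $s$. Let $V$ be the localisation of
$\K[[z]]$ at $(s)$. Write $D_\eps=s^{-\ell}D'$ with $\ell\ge1$, where all the
$D'z_i$ are in $V$ and one of them is a unit.

Suppose that $D's\in sV$. Then $D'$ induces a derivation of the field $V/sV$.
It annihilates the class of each $T_\eps f^*\phi$, because
$D_\eps T_\eps f^*\phi$ is a power series. The class of
$T_\eps x_i=\eps(x_i)+z_i$ is algebraic over these classes, and the
characteristic is zero, so it is annihilated too. Thus $D'z_i\in sV$ for all
$i$, a contradiction.

So $D's$ is a unit of $V$. If $y=s^e\cdot{\rm unit}$ with $e\ne0$, Leibniz's
rule gives $\nu(D'y)=e-1$. Hence $\nu(D_\eps y)=e-1-\ell$.
\end{proof}

\subsubsection*{The lifting theorem}

\begin{teor}\label{lift}
Let $f\colon M\to N$ be a smooth map, finite at $x$. Let $\delta$ be any germ
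such that $f^*\delta\in\mathcal J_x$ and $f^*\delta$ has finite order $m$ at
$x$. A vector field $Z$ on $N$ has a lift near $x$ iff
\begin{enumerate}
\item[(i)] $Z\circ f$ lies in the image of $\Tan f$ at the points near $x$
where $f$ is an immersion, and
\item[(ii)] $f^*(Z^k\delta)\in\mathcal J_x$ for $1\le k\le\lceil m/2\rceil$.
\end{enumerate}
\end{teor}

\begin{proof}
Necessity follows from proposition~\ref{nec}. For the converse, choose $J$ as
in lemma~\ref{fin}. Shrink $N$, and take a neighbourhood $U$ of $x$ on which
the monic equations, condition (i), and the finitely many ideal memberships
of the statement hold. We also require that some derivative of $J$, and some
derivative of order $m$ of $f^*\delta$, vanish nowhere on $U$.

By (i), $Z$ has a unique lift $D$ on $\{J\ne0\}$. By Cramer's rule, $J'D$
extends smoothly to $U$ for every $d\times d$ minor $J'$. Moreover
$D\cdot f^*\phi=f^*(Z\phi)$.

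Suppose that $D$ does not extend, and take $\eps$ and $\nu$ from
lemma~\ref{pole}. Since $D_\eps$ has a pole and $J'D$ is smooth,
$\nu(T_\eps J')>0$ for every $J'$. So the series
$y_k=T_\eps f^*(Z^k\delta)$ satisfy $\nu(y_k)>0$ for
$0\le k\le\lceil m/2\rceil$. On the other hand $\nu(y_0)\le m$ and
$y_{k+1}=D_\eps y_k$, so the lemma gives inductively $\nu(y_k)\le m-2k$. For
$k=\lceil m/2\rceil$ this is a contradiction. Thus $D$ extends, and the
extension is a lift by continuity.
\end{proof}

\section{The projectability to a hamiltonian vector field}

\subsubsection*{Lagrangians of finite type}

We say that $L$ is {\it of finite type} if at each point $u$ there are an
integer $r$ and a splitting $(v^a,v^\mu)$, $a\le r<\mu$, of the velocities in
some natural coordinates, such that
\begin{itemize}
\item the rank of $W$ is at most $r$ near $u$, and
\item the map $F=(\Leg,v^\mu)$ into $\Tan^*Q\times\R^{n-r}$ is finite at $u$.
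\end{itemize}
In other words, the formal fibre of $\Leg$ at $u$ has no larger dimension
than the fibres through the nearby points of maximal rank. It may be
singular or multiple. Here are three families of examples.

Almost regular lagrangians are of finite type: one can take $F$ to be an
immersion.

For $r=n$ the first condition is void. The second says that the function
$L(q,\cdot)-\langle\Leg(u),\cdot\rangle$ has finite Milnor number at $u$. The
germs with infinite Milnor number form a set of infinite codimension
\cite{Tou}. By Thom's transversality theorem, a generic lagrangian is of
finite type, and so are all the members of a generic family with finitely
many parameters.

Finally, let $L=v^n\,\ell(q,v^a/v^n)$ on $\{v^n>0\}$ be the parametrised form
of a time-dependent lagrangian $\ell$ with finite Legendre map. It is of
finite type with $r=n-1$. Here a primary constraint coexists with changes of
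rank, and the image of $\Leg$ may be singular.

\begin{prop}\label{null}
A lagrangian of finite type has smooth null directions, with $\mathcal N$ of
rank $n-r$. The map $f$ in (\ref{red}) is finite.
\end{prop}

\begin{proof}
Apply lemma~\ref{fin} to $F$. Take a maximal minor $J$ of $F'$ and a
neighbourhood $U$ of $u$ as required in lemma~\ref{pole}. On the dense set
$\{J\ne0\}$ the map $F$ is an immersion. There $W$ has rank exactly $r$, and
$\Ker\Tan(\Leg)$ has a unique frame $\Gamma_\mu$ with
$\Gamma_\mu\cdot v^\nu=\delta_\mu^\nu$. The field $\Gamma_\mu$ is the lift of
$\partial/\partial v^\mu$ through $F$. Hence $J\Gamma_\mu$ and the functions
$\Gamma_\mu\cdot F^*\phi$ extend smoothly to $U$.

Near a point of $\{J\neq0\}$, let $\phi_\nu$ be independent equations of the
local image. Since $W$ is symmetric, its kernel is spanned by the vectors
$\Leg^*(\partial\phi_\nu/\partial p)$ ---see \cite[section~3]{GP}. As a
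subspace of $\R^n$ it is therefore locally constant on the fibres of $\Leg$,
and so are the components of $\Gamma_\mu$. (This is the classical fact that
the fibres of a gradient map of constant rank are affine.) Thus, for each of
the coordinates $x_i$ among $(q,v)$,
\[
\Gamma_\mu\cdot(\Gamma_\mu\cdot x_i)=0 .
\]
Put $D=\Gamma_\mu$ and $Y=JD$. The last equation reads
$J\,Y(Yx_i)=(YJ)(Yx_i)$, an identity between smooth functions on $U$.
Applying $T_\eps$ we get $D_\eps(D_\eps z_i)=0$ for every generalised point.

If $D$ did not extend, lemma~\ref{pole} would give $y=D_\eps z_i$ with
$\nu(y)<0$, and then $D_\eps y\ne0$. So the $\Gamma_\mu$ extend, and they
span the required subbundle. In the coordinates (\ref{red}) we have
$F=(f(x),t)$, so $f$ is finite.
\end{proof}

By lemma~\ref{fin}(c), applied to $f$, there is a germ $\delta$ at $\Leg(u)$
whose pull-back belongs to $\W^r_u$ and is not flat at $u$. Any such germ
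will be called a {\it discriminant constraint} at $u$.

\subsubsection*{The main theorem}

\begin{teor}\label{main}
Let $L$ be a smooth lagrangian of finite type, and $g$ a smooth function on
$\Tan^*Q$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $Z_g$ is the projection through $\Leg$ of a smooth vector field.
\item[(b)] $g$ is first-class.
\item[(c)] $Z_g$ is tangent to the local image wherever $W$ has locally
constant rank, and at each point $u$ there is a discriminant constraint
$\delta$ such that
\[
\Leg^*(Z_g^k\delta)\in\W^r_u\qquad(1\le k\le\lceil m/2\rceil),
\]
where $m$ is the order of $\Leg^*\delta$ at $u$.
\end{enumerate}
When they hold, (c) is satisfied by every discriminant constraint. Near each
point there is then a unique lift $\Delta_g$ with $\Delta_g\cdot v^\mu=0$,
and all the other lifts are obtained by adding smooth combinations of the
$\Gamma_\mu$. The first-class functions form a Poisson algebra, and
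\begin{equation}\label{alg}
[\Gamma_\mu,\Gamma_\nu]=0,\qquad[\Delta_g,\Gamma_\mu]=0,\qquad
[\Delta_g,\Delta_{g'}]=-\Delta_{\{g,g'\}} .
\end{equation}
\end{teor}

\begin{proof}
Proposition~\ref{nec} shows that (a) implies (b). If (b) holds, condition
(\ref{fc}) for $\W^{n+1}_u=0$ gives the tangency in (c). Condition (\ref{fc})
for $\W^r_u$, applied repeatedly to any discriminant constraint, gives the
rest.

Assume (c), and use proposition~\ref{null} to write $\Leg(x,t)=f(x)$ near
$u$, with $f$ finite. Where $f$ is an immersion the rank of $W$ is maximal,
hence locally constant. This gives condition (i) of theorem~\ref{lift}.
Restriction to the slice $t=t(u)$ maps $\W^r_u$ onto $\mathcal J_x$, which
gives condition (ii). So $Z_g$ has a lift through $f$, and hence a local lift
$\Delta_g$ through $\Leg$. A partition of unity yields (a).

The uniqueness and the description of all the lifts were noted after
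(\ref{red}). The first two relations in (\ref{alg}) are clear in the
coordinates $(x,t)$. The field $[\Delta_g,\Delta_{g'}]$ annihilates the
$v^\mu$ and lifts $[Z_g,Z_{g'}]=-Z_{\{g,g'\}}$, which proves the third.
Finally, $(\Leg^*g)\Delta_{g'}+(\Leg^*g')\Delta_g$ lifts $Z_{gg'}$.
\end{proof}

For almost regular lagrangians this is theorem~1 of \cite{GP}. In general,
where $W$ has rank $r$ one can choose the primary constraints in the form
$p_\mu-\psi_\mu(q,p_a)$, and the hamiltonian as a function of $(q,p_a)$. The
non-projectable functions $v^\mu$ of \cite{GP} are then our velocities
$v^\mu$, and the field $\Delta_g$ of that paper is the lift that annihilates
them. So that field, for which the relations (\ref{alg}) were obtained in
\cite{GP}, extends smoothly across the singularities of $\Leg$ when $g$ is
first-class.

\section{Lagrangians that are not of finite type}

\subsubsection*{Quadratic lagrangians}

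A lagrangian defined by a metric of variable rank is not of finite type,
because the dimension of the fibres of $\Leg$ jumps. The same criterion can
be proved directly in this case.

\begin{prop}\label{quad}
Let $L$ be a polynomial of degree two in the velocities, with smooth null
directions. Then $Z_g$ is a projection iff $g$ is first-class.
\end{prop}

\begin{proof}
Let $g$ be first-class. The subbundle $\mathcal N$ equals $\Ker W(q)$ on a
dense set, so locally it does not depend on the velocities. In fibrewise
linear coordinates $(\xi,\zeta)$ with $\mathcal N=\{d\xi=dq=0\}$, the momenta
dual to $\xi$ are $\pi=W_0(q)\xi+A(q)$, and $J=\det W_0$ generates $\W^r$. On
$\{J\ne0\}$ let $D$ be the lift of $Z_g$ with $D\cdot\zeta=0$. The functions
$J$ and $\operatorname{adj}(W_0)(\pi-A)$ on phase space pull back to $J$ and
$J\xi$. By (\ref{fc}), $D\cdot J$ and $D\cdot(J\xi)$ are smooth multiples of
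$J$. So $D\cdot\xi$ extends smoothly, as does $D\cdot q=\Leg^*\{q,g\}$. The
converse is proposition~\ref{nec}.
\end{proof}

\subsubsection*{First-class functions with respect to differential ideals}

In general the ideals $\W^j_u$ do not suffice, as we will see in section~7.
Now, the primary constraints are defined by the zero ideal, which is a
differential ideal, and a ring of smooth germs has many others. If we use all
of them, no finiteness is needed. The proof tests the hypothesis on sums of
bump functions, as in Peetre's characterisation of differential operators
\cite{Pee}.

\begin{teor}\label{diff}
Let $L$ be any smooth lagrangian with smooth null directions, for instance
one that is regular on a dense set. Then $Z_g$ is a projection iff $g$ is
first-class with respect to every differential ideal of $\E_u$, for every~$u$.
\end{teor}

\begin{proof}
Necessity is part of proposition~\ref{nec}. For the converse, use
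(\ref{red}), with $f$ defined on $U\subset\R^{n+r}$ and an immersion on a
dense open set $U_0$. By the hypothesis for the zero ideal, $Z_g$ has a lift
$D$ through $f$ on $U_0$. We must show that each component $c=D\cdot x_i$
extends smoothly to $U$.

Fix $x_0\in U$. Apply (\ref{fc}) to the ideal generated by all the
derivatives of $\Leg^*\phi$, and restrict to a slice $t={\rm const}$. We find
that for each $\phi$ there is a linear differential operator $P$, with smooth
coefficients near $x_0$, such that
\begin{equation}\label{P}
f^*(Z_g\phi)=P(f^*\phi)\quad\text{near }x_0 .
\end{equation}

Call a sequence $y_k\to x_0$ in $U_0$ {\it good} if the points $f(y_k)$ are
distinct from each other and from $f(x_0)$. Since $f$ is an immersion on the
dense set $U_0$, any sequence converging to $x_0$ becomes good after moving
its terms by arbitrarily small amounts. Given a good sequence, choose
functions $\phi_k$, supported in disjoint balls around the $f(y_k)$, with
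$f^*\phi_k=x_i$ near $y_k$. If $\lambda_k>0$ decreases fast enough,
$\phi=\sum\lambda_k\phi_k$ is smooth. Near $y_k$, for large $k$,
equation (\ref{P}) reads $\lambda_kc=\lambda_kP(x_i)$. Therefore:
\begin{quote}
for every good sequence there is a smooth germ $h$ at $x_0$ that agrees with
$c$ near $y_k$ for all large $k$.
\end{quote}

Let $c_\alpha=\partial^\alpha c$ on $U_0$. It follows that $c_\alpha(y_k)$
converges for every good sequence, and hence, by perturbation, for every
sequence $y_k\to x_0$ in $U_0$. As $x_0$ is arbitrary, each $c_\alpha$ extends
continuously to $U$. The germs $h$ above then satisfy
$\partial^\alpha h(x_0)=c_\alpha(x_0)$ for all $\alpha$. So along good
sequences
\[
c_\alpha(y_k)=c_\alpha(x_0)+\sum_jc_{\alpha+e_j}(x_0)\,(y_k-x_0)_j
+o(|y_k-x_0|).
\]
By perturbation and continuity this holds along all sequences. Thus
$c_\alpha$ is differentiable, with partial derivatives $c_{\alpha+e_j}$, and
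$c$ is smooth.
\end{proof}

\subsubsection*{Analytic lagrangians}

The same device gives a criterion with no condition on the null directions
when $L$ is analytic. In Dirac's language, it says that $\{\phi,g\}$ vanishes
weakly whenever $\phi$ vanishes strongly, both notions being taken in
velocity space and modulo an arbitrary ideal.

\begin{prop}\label{an}
Let $L$ be real analytic, and $g$ smooth. Then $Z_g$ is a projection iff, for
every $u$ and every $\phi\in\E_{\Leg(u)}$, the germ $\Leg^*\{\phi,g\}$ lies in
the ideal generated by the first derivatives of $\Leg^*\phi$.
\end{prop}

\begin{proof}
Necessity is clear. Fix $u$, and a countable dense set of nonvertical lines
through $u$ in a chart. For each of the $2n$ coordinates $y_i$ of $\Tan^*Q$,
choose a sequence converging to $u$ with infinitely many terms on each of
these lines. We may take all these points to have projections to $Q$ distinct
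from each other and from that of $u$. As before, there is a smooth $\phi$
that equals a nonzero constant times $y_i$ near the image of each point of
the $i$th sequence.

By hypothesis $\Leg^*\{\phi,g\}=X\cdot\Leg^*\phi$ for some germ of vector
field $X$. Then $X\cdot\Leg^*y_i-\Leg^*\{y_i,g\}$ vanishes at almost all the
points of the $i$th sequence. So it is flat along each of the lines, and
hence flat at $u$. The linear system $\Tan(\Leg)\circ X=Z_g\circ\Leg$ is thus
formally solvable at every point. A linear system with analytic matrix and
smooth right-hand side that is formally solvable at every point has smooth
solutions \cite[ch.~VI]{Mal}.
\end{proof}

\section{Examples and counterexamples}

From now on the indices of coordinates are written as subscripts.

\subsubsection*{A lagrangian of finite type}

Let $L=\frac14v^4+\frac12q^2v^2$, so that $p=v^3+q^2v$ and $W=3v^2+q^2$. The
Legendre map is a homeomorphism with a single critical point. The function
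$\delta=27p^2+4q^6$ is a discriminant constraint there, since
\[
\Leg^*\delta=(3v^2+q^2)^2(3v^2+4q^2).
\]
As $\{\delta,\delta\}=0$, theorem~\ref{main} says that $Z_\delta$ is a
projection. Indeed,
\[
\Delta_\delta=54(v^3+q^2v)\,\partial_q-12q(3v^2+2q^2)\,\partial_v .
\]
On the other hand, for $g=q^N$ with $N\ge1$ the only candidate is
$-Nq^{N-1}W^{-1}\partial_v$, which is never smooth. Thus tangency to the set
of critical values, to any finite order, cannot replace (\ref{fc}).
Theorem~\ref{main} applies equally well if $q^2$ is replaced in $L$ by
$e^{-1/q^2}$, or by any other smooth function.

\subsubsection*{The finiteness hypothesis cannot be omitted}

The next two lagrangians are regular on a dense set. Each has a first-class
function whose hamiltonian vector field is not a projection. In both cases
$Z_g$ lifts on the regular set, so (\ref{fc}) holds at regular points, and
for the zero ideal at all points.

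First let $L=v_1^3v_2$. Then $p_1=3v_1^2v_2$, $p_2=v_1^3$,
$\W^1=(v_1v_2,v_1^2)$ and $\W^2=(v_1^4)$. Expand $\phi$ in powers of $p$. At a
point with $v_1=0$, one sees that $\Leg^*\phi\in\W^j$ iff
$\phi\in(p_1,p_2)^j$, for $j=1,2$. For $g=q_2p_1$ the field
$Z_g=q_2\partial_{q_1}-p_1\partial_{p_2}$ preserves both ideals, so $g$ is
first-class. But its lift on $\{v_1\ne0\}$ is
\[
q_2\,\partial_{q_1}-v_2\,\partial_{v_1}+\frac{2v_2^2}{v_1}\,\partial_{v_2}.
\]
Here the dimension of the fibres of $\Leg$ jumps.

Second, let $L=\int_0^vh$ with $h(v)=\operatorname{sign}(v)\,e^{-1/|v|}$. This
lagrangian is strictly convex, so $\Leg$ is injective, but it is not finite
at $v=0$. We have $W=h'$ and $h/h'=v|v|$, while $h^2/h'$ is smooth. Hence, at
$v=0$, $\Leg^*\phi\in(h')$ iff $\phi\in(p^2)$. So $g=qp$ is first-class, but
the lift of $Z_g$ is $q\,\partial_q-v|v|\,\partial_v$, which is not smooth.
Thus finiteness of the fibres as sets is not enough.

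\subsubsection*{No first-class criterion holds for all lagrangians}

Theorem~\ref{diff} settles both of these examples by adding more ideals. The
following one cannot be settled in this way.

\begin{teor}\label{nogo}
There are a smooth lagrangian on $\Tan\R^4$, polynomial in the velocities,
and a smooth function $g$ such that:
\begin{enumerate}
\item[(a)] $g$ is first-class with respect to every admissible ideal, at
every point;
\item[(b)] $Z_g$ is not the projection of any continuous vector field.
\end{enumerate}
\end{teor}

\begin{proof}
Use coordinates $q_0,\dots,q_3$, and put
\[
\chi=e^{-1/q_0^2},\qquad\sigma=\operatorname{sign}q_0,\qquad w=v_3+\sigma v_1,
\]
\[
L=\tfrac12v_0^2+\chi\,\bigl(v_2w-\tfrac12v_1w^2\bigr),\qquad
g=\chi\,(q_1+\sigma q_3).
\]
Both $L$ and $g$ are smooth, because $\chi$ and $\sigma\chi$ are. The momenta
are
\[
p_0=v_0,\qquad p_2=\chi w,\qquad p_3=\chi\,(v_2-v_1w),\qquad
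p_1=\sigma p_3-\tfrac12\chi w^2 .
\]
Write $\partial_i=\partial/\partial v_i$, and consider the smooth vertical
fields
\[
A=\partial_1+v_3\partial_2,\qquad B=v_1\partial_2-\partial_3,\qquad
[A,B]=2\partial_2 .
\]
For $q_0\neq0$, the kernel of $\Tan(\Leg)$ is spanned by
$\Gamma=A+\sigma B=\partial_1+w\,\partial_2-\sigma\partial_3$. Since
$Z_g=-g_{q_0}\partial_{p_0}-\chi\,\partial_{p_1}-\sigma\chi\,\partial_{p_3}$,
its lifts on that set are
\begin{equation}\label{cand}
X=-g_{q_0}\partial_0-\sigma\partial_2+\lambda\Gamma,
\end{equation}
with $\lambda$ arbitrary.

Suppose that $X$ extends continuously. Its components along $\partial_1$ and
$\partial_3$ are $\lambda$ and $-\sigma\lambda$, so $\lambda\to0$ as
$q_0\to0$. But then its component $-\sigma+\lambda w$ along $\partial_2$ has
a jump. This proves (b).

For (a), note that on $\{q_0\neq0\}$
\[
(A-\sigma B)\,\Gamma=A^2-B^2+2\sigma\partial_2 ,
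\]
and that this operator annihilates every $\Leg^*\phi$. Together with
(\ref{cand}) this gives
\begin{equation}\label{second}
\Leg^*\{\phi,g\}=
\bigl(-g_{q_0}\partial_0+\tfrac12A^2-\tfrac12B^2\bigr)\Leg^*\phi .
\end{equation}
By continuity (\ref{second}) holds everywhere. So $g$ is first-class with
respect to every ideal preserved by the vertical vector fields.

It remains to see that admissible ideals have this property. The hessian is
the direct sum of $(1)$ and a $3\times3$ block of rank at most two. The
entries of the block are polynomials in $v$ whose coefficients are
combinations of $\chi$ and $\sigma\chi$. Two of its rows are
$\chi\,(\sigma,0,1)$ and $\chi\,(-w-\sigma v_1,1,-v_1)$. Hence
\[
\W^1=(1),\qquad\W^2=(\chi,\sigma\chi),\qquad
\W^3=(\chi^2,\sigma\chi^2),\qquad\W^4=0 .
\]
These ideals are generated by functions of $q$. So every vertical vector
field preserves them, and therefore preserves every admissible ideal.
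\end{proof}

\section{Conclusions}

The equivalence between projectability and the first-class condition does not
depend on the rank of the hessian being constant. For lagrangians of finite
type it holds once the primary constraints are supplemented with those
defined by the minors of the hessian. The fields $\Gamma_\mu$ and $\Delta_g$,
with their commutation relations, then extend across the singularities of the
Legendre map. For any lagrangian with smooth null directions it holds if the
constraints are defined by all the differential ideals.

For arbitrary smooth lagrangians the equivalence is false, whichever family
of admissible ideals is used. Equation (\ref{second}) shows why: ideals do
not distinguish a lift from a differential operator of higher order that acts
in the same way on projectable functions. Our counterexample uses flat
coefficients. We have not decided whether the hypothesis on the null
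directions can be removed from theorem~\ref{diff} when $L$ is analytic; for
such lagrangians we have proved only the criterion of proposition~\ref{an}.

\end{document}
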